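\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title[Exotic $\mathbf{CP}^2\#4\overline{\mathbf{CP}^2}$ without 1- and 3-handles]{Infinitely many exotic $\mathbf{CP}^2\#4\overline{\mathbf{CP}^2}$\\ without 1- and 3-handles}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\CP}{\mathbf{CP}^2}
\newcommand{\CPb}{\overline{\mathbf{CP}^2}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every $n\geq 4$, we construct infinitely many exotic copies of $\CP\# n\CPb$ which admit handle decompositions without 1- and 3-handles. They are obtained by gluing the complements of two genus two multisections in blown-up ruled surfaces over a torus, and then performing surgery on a torus.
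\end{abstract}

\maketitle

\section{Introduction}
Exotic smooth structures are now known on very small rational surfaces. Park--Stipsicz--Szab\'o~\cite{PSS} found infinitely many on $\CP\#5\CPb$. Akhmedov--Park~\cite{AP} reached $\CP\#n\CPb$ for $n=4$ and $n=2$, and Reyes--Urz\'ua~\cite{RU} obtained $n=4$ by rational blowdowns. Examples with $n=1$ have recently been announced (see \cite{Pen} and the work of Szab\'o cited there).

Much less is known about the handles of such manifolds. By the Gordon--Luecke theorem~\cite{GL}, an exotic $\CP$ needs a 1- or a 3-handle. Yasui~\cite{Y} asked for the least $n$ such that some exotic $\CP\#n\CPb$ needs neither. He gave examples for $7\leq n\leq 9$, and an example without 1-handles for $n=6$. For $n=9$, there is also Yasui's earlier example~\cite{Y0}, and Akbulut~\cite{A1}, \cite{A2} eliminated the 1- and 3-handles of $E(1)_{2,3}$ and of an infinite family. More examples with $n=9$ are given by Monden--Yabuguchi~\cite{MY} and Lee--Yun~\cite{LY}. As far as we know, Yasui's bounds $7$ and $6$ have not been lowered.

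In this paper we lower both bounds to $4$, and we obtain infinite families.

\begin{theorem}\label{thm:main}
For every $n\geq 4$, there are infinitely many pairwise non-diffeomorphic smooth $4$-manifolds which are homeomorphic but not diffeomorphic to $\CP\#n\CPb$, and which admit a handle decomposition
\[
\text{one $0$-handle}\ \cup\ \text{$(n+1)$ $2$-handles}\ \cup\ \text{one $4$-handle}.
\]
For $4\leq n\leq 9$, one of them can be taken to be symplectic.
\end{theorem}

The cases $n=1,2,3$ are not settled here (see Section~\ref{sec:last}).

We start from genus two multisections of degrees $5$ and $3$ in $S^2$-bundles over a torus. After blowing up, we remove each multisection together with two chains of spheres, and we glue the two complements along their boundaries. The projections to the torus give a handle decomposition of the result. We then exhibit two disjoint sets of 2-handles, one cancelling the 1-handles and the other cancelling the 3-handles.

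Several ingredients come from earlier work. The degree $3$ multisection is modeled on a fiber of Xiao's genus two pencil~\cite{X}. Baykur--Korkmaz~\cite{BK} obtained an exotic $\CP\#7\CPb$ by summing two elliptic ruled surfaces along genus two surfaces. Our gluing is an orbifold version of the symplectic sum of Gompf~\cite{G} and McCarthy--Wolfson~\cite{MW}. Baykur~\cite{B} used two disjoint sets of vanishing cycles to cancel handles at the two ends of a Lefschetz fibration. The infinite family is detected by the method of Fintushel--Park--Stern~\cite{FPS}.

\section{Multisections and handles}\label{sec:handles}
In this section we prepare two lemmas on handle decompositions.

Consider a handle decomposition of a closed $4$-manifold $X$ with one 0-handle and one 4-handle, in which the 2-handles are attached simultaneously. A \emph{cancelling list} is an ordering $g_1,\dots,g_l$ of all the 1-handles, together with 2-handles $K_1,\dots,K_l$, with the following property: the attaching circle of $K_i$ meets the belt sphere of $g_i$ transversely in one point, and misses the belt sphere of $g_j$ for every $j>i$.

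\begin{lemma}\label{lem:list}
Suppose that the decomposition and its dual both have cancelling lists, and that no $2$-handle appears in both lists. Then $X$ admits a handle decomposition without $1$- and $3$-handles.
\end{lemma}
\begin{proof}
The handle $K_1$ passes once over $g_1$ and over no other 1-handle. Hence cancelling this pair does not change the intersections of the other attaching circles with the other belt spheres. By induction, the 0-handle, the 1-handles and $K_1,\dots,K_l$ form a $4$-ball. In the same way, the 4-handle, the 3-handles and the 2-handles of the second list form a $4$-ball. Attach the first list first and the second list last. Then $X$ consists of these two balls and the remaining 2-handles.
\end{proof}

Let $\pi\colon Z\to E$ be a blow-up of an $S^2$-bundle over a torus. Let $C\subset Z$ be a surface such that $\pi|_C$ is a branched covering with simple branch points, none of which lies under a singular fiber. Near a ramification point we assume that $\pi(u,z)=u$ and $C=\{u=z^2\}$. Let $D$ be the union of $C$ and some components of singular fibers, and put
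\[
W=Z-\operatorname{int}\nu(D),\qquad Y=\partial W.
\]
Away from the added components, $Y$ is the normal circle bundle of $C$.

Let $\Gamma\subset E$ be a graph whose vertices include the branch points, and whose complement is an open disk containing the singular values of $\pi$. Let $F$ be a slightly smaller closed disk, and put $V=W\cap\pi^{-1}(F)$. A \emph{tree} in a fiber means an embedded tree whose vertices are the points of $C$ in that fiber. Choose a tree $T_o$ over each vertex $o$ of $\Gamma$, and a continuous family of trees over each edge $\varepsilon$. If $\varepsilon$ ends at a branch point, we require its tree to contain the vanishing arc, which shrinks to the ramification point at that end.

\begin{lemma}\label{lem:cells}
The manifold $W$ is obtained from $V$ by attaching a $1$-handle $[\varepsilon]$ for each edge $\varepsilon$, a $2$-handle $K(\varepsilon,a)$ for each arc $a$ of the tree over $\varepsilon$, a $2$-handle $K(o)$ for each vertex $o$, and a $3$-handle for each arc of each $T_o$. These handles have the following properties.

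$(1)$ The attaching circle of $K(o)$ projects to a small circle around $o$. This attaching circle, and likewise any generic curve in $Y$, passes over $[\varepsilon]$ once for each point where its projection crosses $\varepsilon$.

$(2)$ Choose a base point, off the tree, in a fiber of $W$ over $\varepsilon$. Let $\ell$ be a simple based loop in this fiber which meets the tree in a single point of $a$. The feet of $[\varepsilon]$ are the copies of the base point over the two sides of $\varepsilon$. The attaching circle of $K(\varepsilon,a)$ consists of the two copies of $\ell$, joined by two strands over $[\varepsilon]$.

$(3)$ In the dual decomposition, built on $Y\times[0,1]$, the $1$-handles are neighborhoods of the arcs of the trees $T_o$, and the core of $K(\varepsilon,a)$ is $a\times\varepsilon$. Its attaching circle runs along the two lifts of $\varepsilon$ to $C$ traced by the ends of $a$, lifted to $Y$ by the direction of $a$. At an end $o$ of $\varepsilon$ the two lifts are joined by the limit of $a$, pushed onto $T_o$. If $a$ vanishes at $o$, they are instead joined in $Y$ over the ramification point.
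\end{lemma}
\begin{proof}
The set $\pi^{-1}(\Gamma)-C$ is a union of open cells. They are the arcs of the trees $T_o$, the disks $\pi^{-1}(o)-T_o$, the disks $a\times\varepsilon$, and one 3-cell over each edge. Thickening them in this order attaches handles to a collar of $Y$, and the rest of $W$ is $V$. In each disk $\pi^{-1}(o)-T_o$, choose a point missed by the ends of all the cells $a\times\varepsilon$, and push these ends radially away from it. The 2-handles are then attached simultaneously, and we have (3).

Now turn the decomposition upside down. The 3-cell over $\varepsilon$ becomes the cocore of $[\varepsilon]$, and the attaching circle of $K(o)$ is a section over a small circle around $o$. This gives (1). The attaching circle of $K(\varepsilon,a)$ is a small rectangle linking $a\times\varepsilon$. When the complement of the tree is shrunk to a neighborhood of the base point, this rectangle is stretched to the curve in (2).
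\end{proof}

In the local model $Y=\{|u-z^2|=\delta\}$, the curve in (3) which belongs to a vanishing arc has constant $\arg(u-z^2)$, equal to the direction of the edge. Thus two edges at the same branch point give disjoint curves.

\section{Construction}\label{sec:construction}
In this section we construct $4$-manifolds $X_k$ $(k\in\Z)$ and eliminate their 1- and 3-handles.

\subsection{Two multisections}
Let $E=\R^2/\Z^2$ have coordinates $(x,y)$ and the complex coordinate $u=y+ix$. The words left, right, up and down refer to the $(x,y)$-plane. Put
\[
O=(0,0),\quad p=(0,\tfrac14),\quad q=(0,\tfrac12),\quad r=(\tfrac12,\tfrac34).
\]
We use the horizontal loop $h=\{y=0\}$ and the vertical segments
\[
b=\{0\}\times[0,\tfrac14],\qquad c=\{0\}\times[\tfrac14,\tfrac12],\qquad c'=\{0\}\times[\tfrac12,1].
\]
For $d=3,5$, mark the points $z_j=e^{-4\pi ij/d}$ $(j\in\Z/d)$ on $S^2=\mathbf{C}\cup\{\infty\}$. Let $\rho$ be the rotation taking $z_j$ to $z_{j+1}$. Let $[ij]$ be the chord from $z_i$ to $z_j$, let $\sigma_{ij}$ be the counterclockwise half twist along it, and put $\tau_{ij}=\sigma_{ij}^2$. Maps are composed from right to left.

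\emph{The case $d=5$.} In clockwise order, the marked points are $z_0,z_3,z_1,z_4,z_2$. We have $\sigma_{01}=\sigma_{31}\sigma_{03}\sigma_{31}^{-1}$. Hence $\tau_{01}\tau_{31}\tau_{03}=(\sigma_{31}\sigma_{03}^2)^2$ is the Dehn twist around $z_0,z_3,z_1$, and on the sphere this twist is $\tau_{42}$. Therefore
\begin{equation}\label{eq:relation}
\sigma_{01}^2\,\rho\,\tau_{20}=\tau_{01}\tau_{31}\,\rho=\tau_{42}\tau_{03}^{-1}\rho=\tau_{42}\,\rho\,\tau_{42}^{-1}.
\end{equation}
Take $S^2\times[0,1]^2$ with the five constant sections $z_j$. Glue its right side to its left side by $\rho$ over $b$, by $\sigma_{01}\rho$ over $c$, and by $\sigma_{01}^2\rho$ over $c'$. Cut along the vertical segment above $r$, and reglue from left to right by $\tau_{20}$. Glue the top to the bottom by $\tau_{42}^{-1}$. By \eqref{eq:relation}, the bundle and its multisection extend over $O$. Over $p$ and $q$ we fill in the holomorphic model of a simple branch point, with vanishing arc $[01]$. Over $r$ we fill in the holomorphic model of a node between the sheets $z_2$ and $z_0$. We obtain an $S^2$-bundle over $E$ with a multisection $C_5$ which has one node. Over the left side of the square, we name points and chords in the coordinate of that side.

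\emph{The case $d=3$.} Over $E-c$, take the flat bundle with holonomy $\rho$ in the horizontal direction and trivial holonomy in the vertical direction, together with the trisection $\{z_0,z_1,z_2\}$. Over a small disk around $c$, take a product bundle with fiber coordinate $\zeta$ and the curve
\begin{equation}\label{eq:conic}
\{\zeta^2=(u-\tfrac14)(u-\tfrac12)\}\cup\{\zeta=\infty\}.
\end{equation}
Glue them by the M\"obius maps which take the two finite sheets to $z_0,z_1$, and $\infty$ to $z_2$. We obtain an $S^2$-bundle with a smooth trisection $C_3$. The vanishing arc over $b$ is again isotopic to $[01]$.

In both cases, the normalization of $C_d$ has genus two. It is obtained from $\R^2/(d\Z\times\Z)$ by cutting along the slits $\{0\}\times[\frac14,\frac12]$ and $\{1\}\times[\frac14,\frac12]$ and regluing them crosswise. We use these coordinates on $C_d$. The square $[j,j+1]\times[0,1]$ is the sheet $z_j$.

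The bundle has an almost complex structure for which the projection and $C_d$ are holomorphic. Its canonical class $K$ has square zero and degree $-2$ on a fiber, and it follows that $C_d^2=-d\,K\cdot C_d$. The adjunction formula now gives $C_5^2=5$ and $C_3^2=3$.

\subsection{Blow-ups}
Put $P_5=(\frac12,\frac34)$, $Q=(\frac32,\frac34)$ and $P_2=(\frac52,\frac34)$ in $C_d$. Let $f$ be the fiber over $r$. We keep the names of curves for their proper transforms.

For $d=5$, blow up the node. The exceptional sphere $e_0$ meets $C_5$ at $P_5$ and $P_2$. Next blow up $P_2$, then $C_5\cap e_1$, and then $e_1\cap e_2$, where $e_1,e_2,e_3$ are the successive exceptional spheres. Call the result $Z_5$. The squares of $e_0,e_1,e_2,e_3$ are $-2,-3,-2,-1$. Put
\[
D_5=C_5\cup e_0\cup e_1\cup e_2.
\]

For $d=3$, blow up $P_2$, then $f\cap e_1$, then $Q$, and then $C_3\cap e_3$, with successive exceptional spheres $e_1,\dots,e_4$. Finally blow up one more point of $C_3$, close to $Q$ but in another fiber. Call the result $Z_3$. The squares of $f,e_1,e_2,e_3,e_4$ are $-3,-2,-1,-2,-1$. Put
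\[
D_3=C_3\cup f\cup e_3\cup e_1.
\]

In both cases $C_d^2=-1$, and $D_d$ consists of $C_d$ and two chains. The chain at $P_2$ is a single $(-2)$-sphere. The chain at $P_5$, read from $C_d$, has squares $(-2,-3)$ for $d=5$ and $(-3,-2)$ for $d=3$.

Let $\widehat Z_d$ be the orbifold obtained by contracting the chains. In $\widehat Z_d$, the surface $C_d$ has cone points $P_5$ and $P_2$ of orders $5$ and $2$. Its normal orbibundle has degree
\begin{equation}\label{eq:degree}
-1+\tfrac35+\tfrac12=\tfrac1{10}\quad(d=5),\qquad -1+\tfrac25+\tfrac12=-\tfrac1{10}\quad(d=3),
\end{equation}
where the fractions are the local invariants at $P_5$ and $P_2$. Put $W_d=Z_d-\operatorname{int}\nu(D_d)$ and $Y_d=\partial W_d$. Then $Y_d$ is the circle bundle of this orbibundle. It is Seifert fibered over $C_d$, and each of its two singular fibers is a meridian of the last sphere of a chain.

\subsection{Handle decompositions of $W_5$ and $W_3$}
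Let $v$ be a loop at $O$ which runs upward a little to the left of the line $x=0$. We apply Lemma~\ref{lem:cells} to the graphs
\[
\Gamma_5=h\cup b\cup c\cup c',\qquad \Gamma_3=h\cup b\cup c\cup v,
\]
with vertices $O,p,q$. The trees are chosen as follows.
\begin{itemize}
\item Over $h$, take the chords $[0j]$ $(1\leq j\leq d-1)$. At the other end of $h$, the chord $[0j]$ arrives as $[1\ j{+}1]$.
\item Over $b$, and over $c$ when $d=5$, take the chords $[1j]$ $(j\neq1)$.
\item Over $c'$, and over $c$ when $d=3$, take any tree containing the vanishing arc. We call the vanishing arc over $c$ by the name $[01]$ in both cases.
\item Over $v$, take $[01]$ and $[12]$.
\item Let $T_p$ be the limit of the tree over $b$. Let $T_q$ be the limit of the tree over $c'$ if $d=5$, and over $c$ if $d=3$.
\end{itemize}
Over $O$, take the chords $[0j]$, and enlarge their neighborhood to a neighborhood of the convex hull of the $z_j$. In the dual decomposition this neighborhood consists of 1-handles $s_1,\dots,s_{d-1}$, where the cocore of $s_j$ cuts off the corner $z_j$. Thus a chord $[ij]$ passes once over $s_i$, once over $s_j$, and over no other of these handles. There is no handle $s_0$.

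Let $V_d$ be the part of $W_d$ over the disk $F$.

\begin{proposition}\label{prop:V}
$(1)$ $V_3$ is a $4$-ball.

$(2)$ $V_5$ is obtained from $S^1\times B^3$ by attaching two $1$-handles $g_3$ and $g_4$, whose cocores are $[13]\times F$ and $[14]\times F$. The singular fiber over $P_5$ is $S^1\times\{\mathrm{pt}\}\subset\partial(S^1\times B^3)$.
\end{proposition}
\begin{proof}
Ignore for the moment the last blow-up in $Z_3$. Over $F$, the boundary $Y_d$ consists of $d$ solid tori, one for each sheet. The manifold $V_d$ is the union of collars of these solid tori and neighborhoods of those components of the fiber over $r$ which are not in $D_d$. Each collar is a copy of $S^1\times B^3$. Suppose that such a collar is joined to a $4$-manifold by a thickened annulus, one end of which is the core of the solid torus. Then it is only a collar on a part of the boundary of that manifold, and it can be absorbed.

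(1) The sphere $e_4$ gives an annulus joining the core on the sheet $z_1$ to the core at $P_5$. The sphere $e_2$ gives an annulus joining the core at $P_2$ to a curve in the solid torus at $P_5$. After absorbing the collars at $P_2$ and $P_5$, we are left with the collar on the sheet $z_1$. The last blow-up attaches a 2-handle along a circle fiber on this sheet, so it cancels the 1-handle.

(2) The sphere $e_3$ gives an annulus joining the cores at $P_2$ and $P_5$, so the collar at $P_2$ is absorbed. The sphere $f$ gives a four-holed sphere. Three of its boundary circles are the cores on the sheets $z_1,z_3,z_4$, and the fourth lies in the solid torus at $P_5$. The chords $[13]$ and $[14]$ are disjoint from the vanishing arc $[20]$ of the node, and they cut this four-holed sphere into an annulus. Hence cutting $V_5$ along $[13]\times F$ and $[14]\times F$ leaves the collar at $P_5$, up to absorption.
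\end{proof}

\subsection{Arcs and sections}
In $C_d$, put $w_j=[j,j+1]\times\{0\}$ and $w=\bigcup_j w_j$. Let $\tilde b$ be the arc $\{0,1\}\times[0,\frac14]$, which passes through the ramification point over $p$. Let $\tilde c$ be the circle formed by the slits, and put
\[
G=w\cup\tilde b\cup\tilde c.
\]
For $d=3$, let $v_j$ be the lift of $v$ based at $(j,0)$.

Let $C_d^\circ$ be $C_d$ minus small disks around $P_5$ and $P_2$. We choose five disjoint arcs in $C_d^\circ$. The arc $a_0$ runs to the left from $P_5$ to $P_2$ at height $\frac34$. The other four start and end at $P_5$.
\begin{itemize}
\item $a_1$ enters the slit at $x=1$ from the left, comes out on the right of the slit at $x=0$, and returns. It stays in the sheet $z_0$.
\item $a_2$ goes once around a slit, passing below it at height $\frac18$. For $d=5$ this is the slit at $x=1$. For $d=3$ it is the slit at $x=0$, and $a_2$ stays between $v_0$ and $v_1$.
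\item $a_3$ goes once around $C_d$ horizontally at height $\frac78$.
\item $a_4$ goes up to height $\frac{15}{16}$, left to $x=-\frac12$, and up across $w$. It continues up to height $\frac{11}{16}$, passes around the left end of $a_0$, and returns between $a_0$ and $a_3$.
\end{itemize}
The only intersections of these arcs with $G$ are three transverse points, one in each of
\begin{equation}\label{eq:crossings}
a_1\cap\tilde c,\qquad a_2\cap\tilde b,\qquad a_4\cap w_{d-1}.
\end{equation}
Going counterclockwise in the $(x,y)$-plane around $P_5$, we meet the ends of the arcs in the order
\begin{align*}
&a_0,\ a_1,a_2,a_1,a_2,\ a_3,a_4,a_3,a_4\qquad(d=5),\\
&a_0,\ a_2,a_1,a_2,a_1,\ a_3,a_4,a_3,a_4\qquad(d=3).
\end{align*}
Hence the arcs cut $C_d^\circ$ into a disk, and there is an orientation preserving orbifold diffeomorphism $\varphi\colon C_5\to C_3$ with
\[
\varphi(a_1)=a_2,\qquad \varphi(a_2)=a_1,\qquad \varphi(a_i)=a_i\quad(i=0,3,4).
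\]

In the next lemma, feet and attaching circles are those of the dual decomposition of Lemma~\ref{lem:cells}.(3).

\begin{lemma}\label{lem:section}
There are sections $S_d$ of $Y_d$ over $C_d^\circ$ with the following properties.

$(1)$ $S_d$ misses the feet of the $1$-handles and the attaching circles of $K(c,[01])$, $K(b,[01])$ and $K(h,[0j])$ $(1\leq j\leq d-1)$.

$(2)$ $S_3$ meets the attaching circle of $K(v,[12])$ transversely in one point.

$(3)$ There is an isomorphism of Seifert fibrations $\Psi\colon Y_5\to Y_3$ which covers $\varphi$, reverses the orientation of the fibers, and takes $S_5$ to $S_3$.
\end{lemma}
\begin{proof}
(1) Over $w$, let $S_d$ be the radially outward direction at the points $z_j$. It misses the chords and the feet of the $s_j$, since these point inward. Over each of $\tilde b$ and $\tilde c$ there is just one curve to avoid, and the two curves are disjoint. So the section extends over $G$. For $d=3$, extend it over $v_1$ by the outward direction as well.

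The cycles $\tilde c$, $w_0\cup\tilde b$, $w$ and (for $d=3$) $v_1$ form a basis of the first homology of this graph. Their intersection matrix with the arcs $a_1,a_2,a_4$ and (for $d=3$) $a_3$ is triangular with diagonal entries $\pm1$. Thus any section over $C_d^\circ$ can be twisted along these arcs so that it is homotopic to the given one over the graph. Hence our section extends over $C_d^\circ$. It misses the remaining feet by general position.

(2) Let $R\subset C_3$ be the region between $v_1$ and $v_2$, cut along $w$ and $\tilde c$. It is an annulus which contains $Q$ and no cone point. Frame its outer boundary by the outward direction, and frame $\tilde c$ by the attaching circle of $K(c,[01])$. We compute the relative Euler number of the normal bundle over $R$.

On the finite part of the curve \eqref{eq:conic}, the normal field $\zeta\,\partial/\partial\zeta$ is constant in the flat coordinates away from the slit. It has a double zero at each of the two ramification points and no other zero. The involution $\zeta\mapsto-\zeta$ preserves this field and the framing of $\tilde c$, and it exchanges the two sides of $\tilde c$. So each side has relative Euler number $2$. Three of our blow-ups are at points of $R$, namely $Q$, $C_3\cap e_3$ and the last one. Therefore the relative Euler number of $R$ is $2-3=-1$.

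The section $S_3$ is defined over all of $R$, and it is homotopic to the chosen framing on $\partial R$ except along $v_2$. It must then make exactly one full turn along $v_2$ relative to the outward direction. The attaching circle of $K(v,[12])$ follows constant inward directions over $v_1$ and $v_2$. After a homotopy of $S_3$ near the interior of $v_2$, they meet exactly once.

(3) By \eqref{eq:degree}, the two normal orbibundles have opposite degrees and opposite local invariants. Hence some fiber reversing isomorphism covers $\varphi$. The image of $S_5$ differs from $S_3$ by a map $C_3^\circ\to S^1$, whose degrees on the two boundary circles add up to zero. Twisting $S_3$ along $a_0$, we can make both degrees zero. This does not affect (1) or (2), because $a_0$ misses $G$, $v_1$ and $v_2$. The map now extends to a gauge transformation over $C_3$, and we use it to correct the isomorphism.
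\end{proof}

\subsection{The manifolds $X_k$}
Identify $Y_5$ with $Y_3$ by $\Psi$, and write $Y$, $C^\circ$ and $S$ for the identified objects. Put $I=[0,1]$ and
\[
X_\infty=W_5\cup(Y\times I)\cup W_3,
\]
where $W_5$ is attached to $Y\times\{0\}$. Over $C^\circ$ we identify $Y$ with $C^\circ\times S^1$, so that $S=C^\circ\times\{1\}$. Let $\kappa\subset C^\circ$ be the simple closed curve parallel to $a_4$ which crosses $a_3$ once and misses the other arcs. Let $T\subset Y\times\{\frac12\}$ be the torus $\kappa\times S^1$, and let $\mu$ be its meridian. We also write $\kappa$ for a push-off of $\kappa$ in $S\times\{\frac12\}$.

\begin{definition}
For $k\in\Z$, let $X_k$ be the $4$-manifold obtained from $X_\infty$ by the surgery on $T$ which kills $\kappa+k\mu$.
\end{definition}

\begin{proposition}\label{prop:handle}
For every $k\in\Z$, the $4$-manifold $X_k$ admits a handle decomposition without $1$- and $3$-handles.
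\end{proposition}
\begin{proof}
Let $N_k$ be the result of $k$-surgery on $\kappa\times\{\frac12\}$ in $C^\circ\times I$. Let $U_5,U_2\subset Y$ be the solid tori over the disks around $P_5,P_2$. Then
\[
X_k=W_5\cup W_3\cup(U_5\times I)\cup(U_2\times I)\cup(N_k\times S^1).
\]
For $i=0,1,2,4$ put $\Delta_i=a_i\times I$, where $a_i$ is the arc in $C_5$. These disks cut $C^\circ\times I$ into a solid torus with core $\kappa$. So $N_k$ is a handlebody, and one more disk $\Delta_3$ is needed to cut it into a $3$-ball $B$. The circle $\partial\Delta_3$ is obtained from $\kappa\times\{0\}$ and $|k|$ parallel copies of $\partial(a_3\times I)$ by resolving their crossings. The boundaries of the five disks meet the two surfaces as follows.
\[
\begin{array}{c|ccccc}
 &\Delta_0&\Delta_1&\Delta_2&\Delta_3&\Delta_4\\ \hline
C_5& a_0&a_1&a_2&\text{$\kappa$ and copies of $a_3$}&a_4\\
C_3& a_0&a_2&a_1&\text{copies of $a_3$}&a_4
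\end{array}
\]
By \eqref{eq:crossings}, $\partial\Delta_3$ meets $G\subset C_5$ in one point of $w_4$, and it misses $G\subset C_3$.

We now describe a handle decomposition of $X_k$. For $W_5$ and $W_3$ we use Lemma~\ref{lem:cells} and Proposition~\ref{prop:V}, and we distinguish their handles by superscripts $5$ and $3$. Let $g_0$ be the 1-handle of $S^1\times B^3\subset V_5$. Each $U_j\times I$ consists of a 1-handle and a 2-handle $J_j$. The attaching circle of $J_j$ is formed by the two copies of the singular fiber, joined over that 1-handle. We cancel the 1-handle of $U_5\times I$ against the 0-handle $V_3$. Finally, $N_k\times S^1$ contributes 2-handles $L_i$ with cores $\Delta_i\times\{1\}$, 3-handles with cores $\Delta_i\times(S^1-\{1\})$ and $B\times\{1\}$, and a 4-handle. We push the $L_i$ off the $J_j$ inside $U_j\times I$, so that all 2-handles are attached simultaneously.

\emph{A cancelling list for the $1$-handles.} Passages over the handles $[\varepsilon]$ are counted by Lemma~\ref{lem:cells}.(1).
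\begin{enumerate}
\item Pair $g_0$ with $J_5$. This is allowed by Proposition~\ref{prop:V}.
\item Pair $[c]^3$ with $K(q)^3$, and then $[b]^3$ with $K(p)^3$. In $\Gamma_3$, the only edge at $q$ is $c$, and the edges at $p$ are $b$ and $c$.
\item Pair $[c]^5$ with $L_1$. In $C_3$ this handle follows $a_2$, whose projection crosses only $b$. In $C_5$ it follows $a_1$, whose projection crosses only $c$, and does so once. Choose the base point for $[c]^5$ where $L_1$ crosses, on the boundary of the hole around $z_0$. Since $a_1$ stays in the sheet $z_0$, the handle $L_1$ does not pass over $g_3$ or $g_4$.
\item Pair $g_3$ with $K(c,[13])^5$, and then $g_4$ with $K(c,[14])^5$. We check this step below.
\item Pair $[b]^5$ with $K(p)^5$, and then $[c']^5$ with $K(q)^5$. The only other edge involved is $c$.
\item Pair $[v]^3$ with $L_2$. The projection of $a_1\subset C_3$ crosses $v$ once, and neither $a_1\subset C_3$ nor $a_2\subset C_5$ meets $w$.
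\item Pair $[h]^5$ with $L_3$, and then $[h]^3$ with $L_4$. The circle $\partial\Delta_3$ crosses $w\subset C_5$ once and misses $w\subset C_3$. The circle $\partial\Delta_4$ crosses $w\subset C_3$ once.
\item Pair the 1-handle of $U_2\times I$ with $L_0$. No other handle in the list passes over it.
\end{enumerate}

For step (4) we use Lemma~\ref{lem:cells}.(2). The tree over $c$ is the star with center $z_1$. Let $\ell_3$ be the loop which starts at the base point next to $z_0$, runs through the triangle $z_0z_3z_1$, and encircles $z_3$. Let $\ell_4$ be the loop which enters the same triangle, leaves it across $[03]$, runs outside the pentagon, and encircles $z_4$. These are the loops for $[13]$ and $[14]$. Over the left side of the square, $\ell_3$ meets $[13]\cup[14]$ in a single point of $[13]$, and $\ell_4$ meets it in a single point of $[14]$.

Over the right side of the square, the loops are $(\sigma_{01}\rho)^{-1}\ell_j$. The map $\sigma_{01}^{-1}$ carries $z_0$ to $z_1$ along the side of $[01]$ which faces $z_3$. So it only drags the starting points of the loops through the triangle. After we apply $\rho^{-1}$, the first loop starts next to $z_0$, runs through the triangle $z_4z_2z_0$, and encircles $z_2$. It misses $[13]$ and $[14]$. The second loop leaves this triangle across $[42]$, runs outside the pentagon, and encircles $z_3$. It misses $[14]$. Apart from $g_3$ and $g_4$, these two 2-handles pass only over $g_0$ and $[c]^5$. This verifies step (4).

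\emph{A cancelling list for the dual decomposition.} The dual 1-handles are the $s_j$, the handles given by the arcs of $T_p$ and $T_q$, a handle $\delta_i$ for each $\Delta_i$, and a handle $t$ dual to $B\times\{1\}$. A curve in $Y_5\cup Y_3$ passes over $\delta_i$ where its projection crosses $\partial\Delta_i$, and over $t$ where it meets $S$. By Lemma~\ref{lem:section}.(1), the 2-handles in steps (1)--(4) below do not pass over $t$. We read off the other passages from Lemma~\ref{lem:cells}.(3), \eqref{eq:crossings} and the table.
\begin{enumerate}
\item Pair $\delta_1$ with $K(c,[01])^5$, and $\delta_2$ with $K(c,[01])^3$. Each attaching circle lies over $\tilde c$, which crosses only $a_1$.
\item For each $d$, pair $s_1$ with $K(b,[01])$. Besides $s_1$, this handle passes only over $\delta_1$ or $\delta_2$.
\item For each $d$, and for $j=1,\dots,d-2$ in turn, pair $s_{j+1}$ with $K(h,[0j])$. This handle runs along $w_0$, $w_j$ and the chords $[0j]$, $[1\ j{+}1]$. So it passes once over $s_{j+1}$, and otherwise only over $s_1$ and $s_j$.
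\item Pair $\delta_4$ with $K(h,[02])^3$, and then $\delta_3$ with $K(h,[04])^5$. Each runs once along $w_{d-1}$. In $C_3$ this edge crosses only $\partial\Delta_4$, and in $C_5$ it crosses $\partial\Delta_4$ and $\partial\Delta_3$. Each of these crossings is a single point.
\item Pair $t$ with $K(v,[12])^3$, using Lemma~\ref{lem:section}.(2). This handle does not pass over $\delta_0$, because $a_0$ misses $v_1$ and $v_2$.
\item Pair $\delta_0$ with $K(v,[01])^3$. The arc $a_0$ crosses $v_0\cup v_1$ once.
\item For each $d$, pair each arc of $T_p$ with the handle $K(b,a)$ whose arc $a$ has it as a limit. Then pair the arcs of $T_q$ in the same way with handles $K(c',a)^5$ and $K(c,a)^3$. No earlier handle in the list passes over an arc of $T_p$ or $T_q$, and the handles over $b$ do not pass over the arcs of $T_q$.
\end{enumerate}

The only handles of the form $K(\varepsilon,a)$ in the first list are $K(c,[13])^5$ and $K(c,[14])^5$. The second list consists of handles of this form, and it contains neither of these two. Lemma~\ref{lem:list} completes the proof.
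\end{proof}

\begin{proposition}\label{prop:homeo}
The $4$-manifold $X_k$ is homeomorphic to $\CP\#4\CPb$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:handle}, $X_k$ is simply connected. The manifolds $Z_5$ and $Z_3$ have Euler characteristics $4$ and $5$, and signatures $-4$ and $-5$. Each $D_d$ has Euler characteristic $1$. The chains are negative definite, so \eqref{eq:degree} shows that $\nu(D_5)$ and $\nu(D_3)$ have signatures $-2$ and $-4$. Surgery on a torus changes neither invariant. Hence, for $k\in\Z\cup\{\infty\}$,
\begin{equation}\label{eq:numbers}
e(X_k)=3+4=7,\qquad \sigma(X_k)=-2-1=-3.
\end{equation}
For $k\in\Z$ we get $b_2^+=1$ and $b_2^-=4$. The intersection form is odd, because its signature is not divisible by $8$. Freedman's theorem~\cite{F} gives the claim.
\end{proof}

\section{Seiberg--Witten invariants}\label{sec:SW}
In this section we recall the facts on Seiberg--Witten invariants that we need.

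Let $X$ be a simply connected closed $4$-manifold with $b_2^+=1$. For each characteristic class $L$ there are two invariants $SW^\pm_X(L)$, one for each chamber. By the wall-crossing formula they differ by at most $1$. If $b_2^-\leq9$, the small perturbation invariant $SW_X(L)$ is well defined and equals one of them. It is nonzero for only finitely many $L$, and it vanishes identically for the standard $\CP\#n\CPb$ $(n\leq 9)$. See \cite[Sections~4 and~5]{Y}.

Put $M(X)=\sup_{L,\pm}|SW_X^\pm(L)|$. This is a diffeomorphism invariant, and it is finite when $b_2^-\leq9$. The blow-up formula~\cite{FS} gives $M(X\#\CPb)=M(X)$. It also shows that a nonzero small perturbation invariant survives blowing up, as long as $b_2^-\leq 9$. In particular, $M(\CP\#n\CPb)\leq1$ for all $n$.

\begin{theorem}[Taubes \cite{T1}, \cite{T2}]\label{thm:Taubes}
Let $(X,\omega)$ be a closed symplectic $4$-manifold with $b_2^+\geq2$ and canonical class $K$. Then $SW_X(K)=\pm1$. Every basic class $L$ satisfies $|L\cdot\omega|\leq K\cdot\omega$, and equality holds only for $L=\pm K$.
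\end{theorem}

The next theorem is the product formula of Morgan--Mrowka--Szab\'o~\cite{MMS}, in the form used in the proof of \cite[Theorem~1]{FPS}.

\begin{theorem}\label{thm:MMS}
Let $\Lambda$ be a nullhomologous torus with meridian $m$ in a closed $4$-manifold $X$ with $H_1(X;\Z)=0$, $b_2^+=1$ and $b_2^-\leq9$. Let $\lambda$ be a push-off of a primitive curve on $\Lambda$ which is nullhomologous in $X-\nu(\Lambda)$. Let $X(1/k)$ and $X(0)$ be the surgeries killing $m+k\lambda$ and $\lambda$, and let $\Lambda_0$ be the core torus in $X(0)$. For a characteristic class $L'$ of $X(0)$ with $L'\cdot\Lambda_0=0$, the corresponding classes $L$ of $X$ and $L_k$ of $X(1/k)$ satisfy
\[
SW_{X(1/k)}(L_k)=SW_X(L)+k\sum_{i\in\Z}SW_{X(0)}(L'+2i[\Lambda_0]).
\]
\end{theorem}

\section{Computations of SW invariants}
In this section we show that infinitely many of the $X_k$ are distinct.

\begin{lemma}\label{lem:symplectic}
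The $4$-manifold $X_\infty$ has a symplectic form for which $T$ is Lagrangian. The $4$-manifolds $X_1$ and $X_{-1}$ are also symplectic.
\end{lemma}
\begin{proof}
We first put a symplectic form on the orbifold $\widehat Z_d$. Near the singular fibers and the ramification points, it has a complex structure for which $\pi$ and $C_d$ are holomorphic. Extend this to an almost complex structure $J$ with the same property, by choosing complex structures on the fibers and a horizontal distribution tangent to $C_d$.

In $\widehat Z_d$, the surface $C_d$ meets every component of every fiber positively. So, on a neighborhood of any fiber, the class dual to $C_d$ is represented by a closed form which is $J$-positive on $\ker d\pi$. Near a singular fiber we take an orbifold K\"ahler form, which exists because $C_d$ is relatively ample there. We now follow the argument of Thurston and Gompf~\cite[Theorem~10.2.18]{GS}. Write these forms as $\eta_0+d\theta_i$, where $\eta_0$ is a global closed form, and take a partition of unity $\{\chi_i\}$ on $E$. The form $\eta=\eta_0+d\sum_i(\chi_i\circ\pi)\theta_i$ is closed and $J$-positive on $\ker d\pi$. Adding a large multiple of the pull-back of an area form of $E$, we get a symplectic form $\omega_d$ which tames $J$. In particular, $C_d$ is symplectic.

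By the symplectic neighborhood theorem, applied equivariantly at the cone points, we can choose $\nu(C_d)$ so that $\omega_d|_{Y_d}$ is the pull-back of an area form on $C_d$. Rescale $\omega_3$ so that the two total areas agree. By Moser's theorem we can isotope $\varphi$, and $\Psi$ with it, so that $\Psi^*(\omega_3|_{Y_3})=\omega_5|_{Y_5}$. Since $\Psi$ reverses orientation, the neighborhood theorem for hypersurfaces glues $\omega_5$ and $\omega_3$ to a symplectic form on $X_\infty$ (cf.~\cite{G}, \cite{MW}). Its restriction to $Y$ is pulled back from the base, so $T$ is Lagrangian.

The surgery with $k=\pm1$ amounts to composing $\Psi$ with the product of a Dehn twist along $\kappa$ and the identity of $S^1$. The same gluing argument applies to the resulting map.
\end{proof}

\begin{proposition}\label{prop:SW}
There are an integer $c_0$, a sign $\epsilon$, and characteristic classes $L_k$ of $X_k$ such that $SW_{X_k}(L_k)=c_0+\epsilon k$ for every $k\in\Z$.
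\end{proposition}
\begin{proof}
Pull back the class $[dy]\in H^1(E;\Z)$ to $W_5$ and $W_3$. On $Y$, each pull-back comes from a class on $C_d$ which is $\pm1$ on the loop $a_4$ and zero on $a_1,a_2,a_3$. So the two classes agree on $Y$ up to sign, and they define $\xi\in H^1(X_\infty;\Z)$ with $\xi(\kappa)=\pm1$.

Put $X'=X_\infty-\operatorname{int}\nu(T)$. Since $X_0$ is simply connected, $\kappa$ generates $H_1(X';\Z)$. The class $\xi$ shows that this group is infinite cyclic and that $\mu=0$ in it. There are three consequences. The core torus of the surgery in $X_0$ is nullhomologous. The class $[T]$ has infinite order in $H_2(X_\infty;\Z)$. Also $H_1(X_\infty;\Z)=\Z$, so that $b_2^+(X_\infty)=2$ by \eqref{eq:numbers}.

Thus Theorem~\ref{thm:MMS} applies with $X=X_0$, $m=\kappa$ and $\lambda=\mu$. Here $X(1/k)=X_k$, $X(0)=X_\infty$ and $\Lambda_0=T$. Let $K$ be the canonical class of $(X_\infty,\omega)$. As $T$ is a Lagrangian torus, $K\cdot T=0$ and $(K+2i[T])\cdot\omega=K\cdot\omega$. By Theorem~\ref{thm:Taubes}, the class $K+2i[T]$ can be basic only if it equals $\pm K$. It cannot equal $-K$, since $K^2=2e+3\sigma=5$ while $T^2=0$. It equals $K$ only for $i=0$. Hence the sum in Theorem~\ref{thm:MMS} for $L'=K$ is $\pm1$.
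\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq4$, put $X_{k,n}=X_k\#(n-4)\CPb$. By Propositions~\ref{prop:handle} and~\ref{prop:homeo}, it is homeomorphic to $\CP\#n\CPb$ and has a handle decomposition without 1- and 3-handles. Such a decomposition has $b_2=n+1$ two-handles. By Proposition~\ref{prop:SW}, the finite numbers $M(X_{k,n})=M(X_k)$ tend to infinity with $|k|$. So the $X_{k,n}$ represent infinitely many diffeomorphism types, and only finitely many of them are standard.

Finally, $c_0+\epsilon$ and $c_0-\epsilon$ cannot both vanish. Hence one of the symplectic manifolds $X_1$ and $X_{-1}$ has a nonzero small perturbation invariant. For $n\leq9$, its $(n-4)$-fold blow-up is symplectic and is not diffeomorphic to $\CP\#n\CPb$.
\end{proof}

\section{Toward smaller examples}\label{sec:last}
Theorem~\ref{thm:main} shows that the answer to Yasui's question is $1$, $2$, $3$ or $4$. We have not been able to decide which.

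Our two cancelling lists start from specific 2-handles. The first list needs the last blow-up of $Z_3$, which turns $V_3$ into a ball. The second needs the disks $K(c,[01])$ in both $W_5$ and $W_3$. We did not find a pair of multisections which has all three of these features and gives a smaller Euler characteristic.

\begin{question}
Is there an exotic $\CP\#n\CPb$ without 1- and 3-handles for $n=3$? Is there one for $n=2$ or $n=1$?
\end{question}

\begin{thebibliography}{99}
\bibitem{A1} S. Akbulut, \emph{The Dolgachev surface}, arXiv:0805.1524.
\bibitem{A2} S. Akbulut, \emph{An infinite family of exotic Dolgachev surfaces without 1- and 3-handles}, arXiv:0906.3107.
\bibitem{AP} A. Akhmedov and B. D. Park, \emph{Exotic smooth structures on small 4-manifolds with odd signatures}, Invent. Math. \textbf{181} (2010).
\bibitem{B} R. \.I. Baykur, \emph{On four-manifolds without 1- and 3-handles}, arXiv:2403.14586.
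\bibitem{BK} R. \.I. Baykur and M. Korkmaz, \emph{Small Lefschetz fibrations and exotic 4-manifolds}, Math. Ann. \textbf{367} (2017).
\bibitem{FPS} R. Fintushel, B. D. Park and R. J. Stern, \emph{Reverse engineering small 4-manifolds}, Algebr. Geom. Topol. \textbf{7} (2007).
\bibitem{FS} R. Fintushel and R. J. Stern, \emph{Immersed spheres in 4-manifolds and the immersed Thom conjecture}, Turkish J. Math. \textbf{19} (1995).
\bibitem{F} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982).
\bibitem{G} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995).
\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.
\bibitem{GL} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989).
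\bibitem{LY} J. A. Lee and K.-H. Yun, \emph{Knot surgery 4-manifolds $E(n)_K$ without 1- and 3-handles}, arXiv:2601.11211.
\bibitem{MW} J. D. McCarthy and J. G. Wolfson, \emph{Symplectic gluing along hypersurfaces and resolution of isolated orbifold singularities}, Invent. Math. \textbf{119} (1995).
\bibitem{MY} N. Monden and R. Yabuguchi, \emph{Knot surgered elliptic surfaces for a $(2,2h+1)$-torus knot}, arXiv:2503.06102.
\bibitem{MMS} J. W. Morgan, T. S. Mrowka and Z. Szab\'o, \emph{Product formulas along $T^3$ for Seiberg--Witten invariants}, Math. Res. Lett. \textbf{4} (1997).
\bibitem{PSS} J. Park, A. I. Stipsicz and Z. Szab\'o, \emph{Exotic smooth structures on $\CP\#5\CPb$}, arXiv:math/0412216.
\bibitem{RU} J. Reyes and G. Urz\'ua, \emph{Exotic surfaces}, arXiv:2211.13163.
\bibitem{T1} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994).
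\bibitem{T2} C. H. Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. \textbf{2} (1995).
\bibitem{X} G. Xiao, \emph{Surfaces fibr\'ees en courbes de genre deux}, Lecture Notes in Math. \textbf{1137}, Springer, 1985.
\bibitem{Y0} K. Yasui, \emph{Exotic rational elliptic surfaces without 1-handles}, Algebr. Geom. Topol. \textbf{8} (2008), 971--996.
\bibitem{Y} K. Yasui, \emph{Small exotic rational surfaces without 1- and 3-handles}, arXiv:0807.0373.
\bibitem{Pen} \emph{Exotic symplectic $S^2\times S^2$ and $\CP\#\CPb$ via pencils}, preprint, arXiv:2612.33972.
\end{thebibliography}
\end{document}
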